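\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Wb}{\overline W}
\newcommand{\IL}{{\textstyle\int} L}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
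\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Sect}{Sec}
\DeclareMathOperator{\Br}{Bar}

\begin{document}
\title{Strictification of Lie $n$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite dimensional Lie $n$-group, $1\le n\le\infty$, is
Morita equivalent to a strict Lie $n$-group made of Fr\'echet Lie groups. In
particular, every Lie 2-group comes from a crossed module. The strict model is
built from paths of automorphisms of the tangent $L_\infty$-algebra. It rests
on a structure theorem: every Lie $n$-group is the homotopy quotient of the
Sullivan integration of its $L_\infty$-algebra by a discrete simplicial group
acting through such automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

A Lie $n$-group is a simplicial manifold with one vertex which satisfies a
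smooth Kan condition. Its multiplication is associative only up to coherent
homotopy. These objects arise when one integrates $L_\infty$-algebras
\cite{getzler,henriques,RW} or realizes cohomology classes of Lie groups
\cite{SP}. It is much easier to work with strict objects, that is, with crossed
modules of Lie groups and with simplicial Lie groups. In the absence of smooth
structures nothing is lost by doing so, thanks to Kan's loop group \cite{kan}.
Kan's construction also applies to sheaves \cite{NSS}, but it produces free
groups on manifolds, and these are not Lie groups. When Sheng and Zhu \cite{SZ}
integrated semidirect product Lie 2-algebras to crossed modules, they remarked
that a general procedure for making a Lie 2-group strict was missing. In this
paper, we give such a procedure for all $n$ (Theorem \ref{thm:main}):
\begin{quote}
\emph{Every finite dimensional Lie $n$-group, $1\le n\le\infty$, is Morita
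equivalent to a strict Lie $n$-group made of Fr\'echet Lie groups.}
\end{quote}
There is no hypothesis of connectedness or compactness. The string 2-group
shows that infinite dimensional groups cannot be avoided.

To our knowledge, the statement is new already for $n=2$. Trentinaglia and Zhu
\cite{TZ} proved it for connected \'etale Lie 2-groups. The other known strict
models concern particular families. They include the semidirect products of
\cite{SZ}, the string 2-groups \cite{BCSS,NSW}, other 2-groups built from loop
group extensions \cite{LW}, and categorical tori \cite{ganter}. Rogers and
Wolfson \cite{RW} integrate every $L_\infty$-algebra of finite type to a finite
dimensional Lie $\infty$-group, which is in general not strict. Our theorem
applies to these Lie $\infty$-groups as well.

The procedure has three steps. Let $L$ be a minimal $L_\infty$-algebra and $\IL$
its Sullivan integration. The automorphisms of the graded manifold $L[1]$,
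with differential forms on simplices as coefficients, form a simplicial group
$\Aut(L)$. They are allowed to move the origin, and they act transitively on
$\IL$. First, for any discrete simplicial group $K$ with a morphism
$K\to\Aut(L)$, we write down a simplicial Fr\'echet Lie group whose classifying
space is the homotopy quotient $\IL\hq K$ (Theorem \ref{thm:strict}). Second,
we show that every Lie $\infty$-group is of the form $\IL\hq K$ (Theorem
\ref{thm:structure}). Thus Kan's construction is needed only for $K$, where
there is no smooth structure to lose. Third, we truncate the simplicial group
without leaving the category of Fr\'echet Lie groups.

Several ideas are taken from elsewhere. The first step is a global form of the
fact that $L$ is the homotopy fibre of the inclusion of the vector fields on
$L[1]$ vanishing at the origin into all vector fields \cite{voronov,bandiera}.
Automorphism groups of minimal models go back to Sullivan \cite{sullivan}.
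The simplicial graded manifold used in the second step is the smooth analogue
of a construction of Pridham \cite{pridham}, and Lemma \ref{lem:ode} is the
homotopy lemma of \v Severa and \v Sira\v n \cite{SS} with a more general
source. Results in the spirit of Lie's second theorem for higher stacks appear
in Nuiten's thesis \cite{nuiten}, and one for Lie $\infty$-groups is announced
in \cite{RW}. Corollary \ref{cor:unique} is of this kind, and we claim no
priority for it.

Section 2 collects what we need about Lie $n$-groups, NQ-manifolds and smooth
singular complexes. Section 3 carries out the three steps. Section 4 gives
applications to Lie 2-groups, to the cohomology of Lie groups and to the
integration of Lie $n$-algebras.

\medskip
{\bf Notations:} Manifolds are Hausdorff, paracompact and finite dimensional,
unless they are called Fr\'echet. Fr\'echet manifolds are Hausdorff and
modelled on separable Fr\'echet spaces, and smoothness is in the sense of
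Bastiani. $\Delta[k]$ and $\Lambda[k,j]$ are the simplicial $k$-simplex and its
$j$-th horn, while $\Delta^k$ is the affine space
$\{t_0+\dots+t_k=1\}\subset\R^{k+1}$. A base point and its degeneracies are
denoted by $*$. For simplicial homotopy theory we refer to \cite{GJ}.

\section{Preliminaries}

\subsection{Lie $n$-groups and Morita equivalence}\label{sec:morita}

\begin{defi}[\cite{henriques}]
A simplicial manifold $X$ is \emph{Kan} if the maps
$X_k\to\Hom(\Lambda[k,j],X)$ are surjective submersions for all $k\ge1$ and
$0\le j\le k$. It is a \emph{Lie $n$-group} if moreover $X_0$ is a point and
these maps are diffeomorphisms for $k>n$.
\end{defi}

Every Lie $n$-group is a Lie $\infty$-group. The manifolds
\begin{equation}\label{eq:G}
\cG_k=\{w\in X_{k+1}\mid d_0w=*\},
\end{equation}
with faces $d_{i+1}$ and degeneracies $s_{i+1}$, form a simplicial manifold
$\cG$. If $X$ is the nerve of a Lie group $G$, then $\cG_k=G$ for all $k$. We
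write $\|\cG\|$ for the homotopy type of $\cG$, and we call $X$
\emph{$m$-connected} if $\|\cG\|$ is.

A \emph{parameter space} is an open subset $U$ of a separable Fr\'echet space.
A Fr\'echet manifold is determined by the sheaf which it represents on
parameter spaces. The \emph{stalks} of a presheaf are its sets of germs at the
points $u\in U$, for all $U$. A map of simplicial presheaves is a \emph{local
weak equivalence} if it is a weak equivalence on all stalks.

\begin{defi}
Two simplicial presheaves, for instance two simplicial Fr\'echet manifolds,
are \emph{Morita equivalent} if they are joined by a zig-zag of local weak
equivalences, that is, if they present the same higher stack.
\end{defi}

Such a zig-zag restricts to an equivalence of stacks on finite dimensional
manifolds. We allow all parameter spaces so that an epimorphism of sheaves
onto a Fr\'echet manifold has smooth local sections. A sheaf of groups which
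is represented by a Fr\'echet manifold is a Fr\'echet Lie group, by the Yoneda
lemma. Consequently, an extension of sheaves of groups is a Fr\'echet Lie group
as soon as its kernel and its quotient are.

We use three facts of infinite dimensional calculus \cite{AS,glockner}. For a
manifold $N$ one has $C^\infty(U,C^\infty(N))=C^\infty(U\times N)$. Solutions
of finite dimensional ordinary differential equations depend smoothly on
parameters in $U$. Finally, a smooth map $U\to\R^c$ with surjective derivative
at a point is a linear projection in some chart around that point.

\subsection{Strict Lie $n$-groups}

Let $H$ be a simplicial group, or a simplicial sheaf of groups. Its Moore
complex, cycles and boundaries are
$$
N_k=\bigcap_{i\ge1}\ker d_i\subset H_k,\qquad Z_k=N_k\cap\ker d_0,\qquad
B_k=d_0(N_{k+1}),
$$
with $Z_0=N_0=H_0$. Then $\pi_k(H)=Z_k/B_k$. For sheaves, images and quotients
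are taken in the category of sheaves. Multiplying degeneracies in a suitable
order gives a natural bijection \cite{CC}
\begin{equation}\label{eq:moore}
H_k\cong\prod_{[k]\twoheadrightarrow[i]}N_i .
\end{equation}

\begin{defi}
A \emph{strict Lie $n$-group} is a simplicial Fr\'echet Lie group $H$ such that
every $N_k$ is a Fr\'echet Lie group and $N_k=1$ for $k\ge n$.
\end{defi}

For $n=2$ this is the same as a crossed module $N_1\to N_0$ of Fr\'echet Lie
groups. We compare $H$ with Lie $n$-groups through its nerve $\Wb H$, where
$(\Wb H)_k=H_{k-1}\times\dots\times H_0$. It is the base of the universal
principal bundle $WH\to\Wb H$. If $H$ acts on $P$, we write
$P\hq H=WH\times_HP$.

\subsection{$L_\infty$-algebras and NQ-manifolds}

An \emph{NQ-manifold} $\cW$ consists of a manifold, called its body, a sheaf of
graded commutative algebras on it, and a derivation $Q$ of degree $1$ with
$Q^2=0$. The sheaf is locally freely generated over the smooth functions by
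coordinates of positive degree, finitely many in each degree. The \emph{tangent
complex} at a point $w$ of the body is the dual of $\m_w/\m_w^2$, where $\m_w$
is the ideal of functions vanishing at $w$. A morphism which is a
diffeomorphism on bodies and bijective on tangent complexes is an isomorphism.
Its inverse is found degree by degree and depends smoothly on parameters.

The functions on the NQ-manifold $T[1]N$ are the differential forms on $N$.
Similarly, if $E$ is a graded vector space with coordinates $u^i$, then $T[1]E$
has coordinates $u^i,Qu^i$. A morphism into $T[1]E$ is an arbitrary choice of
functions of degrees $|u^i|$.

Our $L_\infty$-algebras $L=L_0\oplus L_1\oplus\cdots$ are finite dimensional in
each degree. They are the same as NQ-manifolds $\cL=L[1]$ whose body is a
point, denoted by $0$. One calls $L$ \emph{minimal} if $l_1=0$, that is, if $Q$
takes values in $\m_0^2$. Every NQ-manifold over a point is isomorphic to
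$\cL\times T[1]E$ with $L$ minimal, and $L$ is determined up to isomorphism by
the quasi-isomorphism class \cite{kontsevich}.

A \emph{test object} is a product $T=U\times\cS$ of a parameter space and an
NQ-manifold. A morphism $T\to\cW$ is a smooth $U$-family of morphisms
$\cS\to\cW$. A \emph{germ} $\tau=(T,p)$ is a test object with a point of its
body, and $\cW(\tau)$ is the set of germs at $p$ of morphisms $T\to\cW$.

A morphism of NQ-manifolds is an \emph{acyclic submersion} if it induces a
surjective quasi-isomorphism of tangent complexes at every point.

\begin{lem}\label{lem:normal}
Near any point, an acyclic submersion $q:\cW\to\cW'$ is isomorphic to a
projection $\cW'|_{O'}\times T[1]O\times T[1]E\to\cW'|_{O'}$, where
$O\subset\R^a$ is open and the coordinates of $E$ have positive degrees.
\end{lem}

\begin{proof}
The map of bodies is a submersion, so it is locally a projection
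$O'\times O\to O'$ with $O'\times O$ contractible. Over this set the cokernels
of the cotangent maps form an exact complex of vector bundles
$0\to C^0\to C^1\to\cdots$. The complex splits, and all its summands are
trivial bundles. Hence there are functions $u^i$, those of degree $0$ being the
coordinates of $O$, such that the $u^i$ and $Qu^i$ give a frame of $C^\bullet$.
The morphism $(q,u,Qu)$ is a diffeomorphism on bodies and bijective on tangent
complexes.
\end{proof}

Suppose that $\cW$ has a global system of coordinates $z^a$, and let $y^i$ be
those of positive degree. For a morphism $f:T\times T[1]\R\to\cW$ we write
$$
f^*z^a=z^a_t+dt\,\lambda^a_t ,
$$
where $z^a_t$ and $\lambda^a_t$ are functions on $T\times\R$ of degrees $|z^a|$
and $|z^a|-1$. In particular $\lambda^a=0$ if $|z^a|=0$. We call the remaining
functions $\lambda^i$ the \emph{velocities} of $f$, and we write $f_t$ for the
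restriction of $f$ to $T\times\{t\}$.

\begin{lem}[cf.\ {\cite[Section 3]{SS}}]\label{lem:ode}
For any morphism $f_0:T\to\cW$ and any functions $\lambda^i$ of degrees
$|y^i|-1$, there is a unique germ along $T\times\{0\}$ of a morphism $f$ with
initial value $f_0$ and velocities $\lambda^i$. If the body of $\cW$ is a
point, then $f$ exists and is unique on all of $T\times T[1]\R$.
\end{lem}

\begin{proof}
A map of graded manifolds $f$ commutes with $Q$ if and only if every $f_t$ does
and
\begin{equation}\label{eq:ode}
\frac{d}{dt}z^a_t=Q\lambda^a_t+\sum_i\lambda^i_t\,
\frac{\partial(Qz^a)}{\partial y^i}(z_t).
\end{equation}
In degree $0$ this is a finite dimensional differential equation, with
parameters in the body of $T$. In degree $r>0$ the right hand side involves
only unknowns of degree at most $r$, and it is affine in those of degree $r$.
So \eqref{eq:ode} has a unique solution with initial value $f_0$, which is
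defined wherever its degree $0$ part is.

It remains to see that $f_t$ commutes with $Q$. On $T\times\cW$, the vector
field $v_t=[Q,\sum\lambda^i_t\,\partial/\partial y^i]$ commutes with $Q$.
Equation \eqref{eq:ode} says that the graph $F_t$ of $f_t$ satisfies
$\frac d{dt}F_t^*=F_t^*v_t$. Hence $\delta_t=QF_t^*-F_t^*Q$ satisfies
$\frac d{dt}\delta_t=\delta_tv_t$. Now $\delta_t$ is a derivation along $F_t$
which kills the functions on $T$. So for each $r$ we get a finite homogeneous
linear system for the $\delta_t(z^a)$ with $|z^a|\le r$. Since $\delta_0=0$,
we conclude that $\delta_t=0$.
\end{proof}

The differentiation of simplicial manifolds was introduced by \v Severa
\cite{severa}. Complete proofs are given in \cite{LRWZ,CdH}. We need only the
following statement.

\begin{thm}[\cite{severa,LRWZ,CdH}]\label{thm:diff}
There is a functor $\Lie$ from Kan simplicial manifolds to NQ-manifolds such
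that, naturally in $X$, the body of $\Lie(X)$ is $X_0$ and its tangent complex
at $x\in X_0$ is the normalized complex of the simplicial vector space
$T_xX_\bullet$.
\end{thm}

If $X$ is a Lie $\infty$-group, $\Lie(X)$ is its \emph{tangent
$L_\infty$-algebra}.

\subsection{Smooth singular complexes}

For a simplicial presheaf $\cP$ on manifolds, let $\Pi\cP$ be the diagonal of
the bisimplicial set $\cP(\Delta^\bullet)$. The functor $\Pi$ commutes with
products, coproducts and diagonals. If $N$ is a manifold, then $\Pi N$ has the
homotopy type of $N$.

\begin{lem}\label{lem:Pi}
\begin{itemize}
\item[\rm(1)] $\Pi$ takes local weak equivalences to weak equivalences.
\item[\rm(2)] If $\cV$ is a presheaf of modules over the smooth functions, then
$\Pi\cV$ is contractible.
\item[\rm(3)] Let $\cP\to\cQ$ be a Kan fibration on stalks, and let
$\cQ'\to\cQ$ be a local weak equivalence with $\cQ'$ a constant presheaf. Let
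$\cP_x$ be the fibre over a vertex $x$ of $\cQ'$. Then
$\Pi\cP_x\to\Pi\cP\to\Pi\cQ$ is a homotopy fibre sequence.
\end{itemize}
\end{lem}

\begin{proof}
Statement (1) is well known, see \cite{ADH,bunk}: $\Pi\cP$ is the homotopy
colimit of $\cP$ over the Euclidean spaces, and constant presheaves on
Euclidean spaces satisfy hyperdescent. For (2), apply the scalar multiplication
$\Pi\R\times\Pi\cV\to\Pi\cV$ to an edge of $\Pi\R$ from $0$ to $1$.

For (3), replace $\cP\to\cQ$ by an objectwise fibration and pull it back to
$\cQ'$. This changes the three presheaves by local weak equivalences. By (1) we
may therefore assume that $\cP(\Delta^\bullet)$ is a diagram of fibrations over
a fixed simplicial set. Homotopy colimits over a fixed base commute with taking
homotopy fibres.
\end{proof}

\section{Strictifying Lie $n$-groups}

\subsection{Strict integration of an $L_\infty$-algebra}

Let $L$ be a minimal $L_\infty$-algebra, and let $y^i$ be linear coordinates on
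$\cL=L[1]$. The \emph{Sullivan integration} of $L$ is the simplicial sheaf
$$
(\IL)_k(U)=\Hom(U\times T[1]\Delta^k,\cL).
$$
This is the construction of \cite{sullivan,getzler,henriques}, taken here with
smooth forms on affine simplices. It has a single vertex $0$.

An \emph{automorphism of $\cL$ over $N$} is an automorphism of the NQ-manifold
$\cL\times T[1]N$ which commutes with the projection to $T[1]N$. We identify it
with its component $\Phi:\cL\times T[1]N\to\cL$. It acts on the morphisms
$a:T[1]N\to\cL$ by $\Phi(a)=\Phi\circ(a,\mathrm{Id})$, and it need not fix the
zero morphism. The automorphisms over the $\Delta^k$ form a simplicial group
$\Aut(L)$, which acts on $\IL$.

Let $K$ be a discrete simplicial group and $\rho:K\to\Aut(L)$ a morphism. We
define
\begin{equation}\label{eq:H}
H(L,\rho)_k=\left\{(\kappa,\Phi)\ \middle|\
\begin{array}{l}\kappa\in K_k,\ \ \Phi\text{ an automorphism of $\cL$ over }
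\Delta^k\times\R,\\ \Phi_0=\rho(\kappa),\quad \Phi_1(0)=0\end{array}\right\},
\end{equation}
where $\Phi_t$ is the restriction to $\Delta^k\times\{t\}$. The multiplication
is $(\kappa,\Phi)(\kappa',\Phi')=(\kappa\kappa',\Phi\Phi')$. By taking smooth
families, with $\kappa$ locally constant, we regard $H(L,\rho)$ as a simplicial
sheaf of groups. For $K=1$ we write $H(L)$.

\begin{thm}\label{thm:strict}
$H(L,\rho)$ is a simplicial Fr\'echet Lie group. The group of components of
$H(L,\rho)_k$ is $K_k$, and the identity component $H(L)_k$ is diffeomorphic to
a Fr\'echet space. The nerve $\Wb H(L,\rho)$ is Morita equivalent to
$\IL\hq K$.
\end{thm}

\begin{proof}
Let $C_k$ be the sheaf of automorphisms $\Phi$ of $\cL$ over
$\Delta^k\times\R$ with $\Phi_0=\mathrm{Id}$. The simplicial group $C$ acts on
$\IL$ through $\Phi_1$.

\emph{Step 1: coordinates on $C$.} We claim that every morphism
$\Phi:\cL\times T[1](\Delta^k\times\R)\to\cL$ for which $\Phi_0$ is the
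projection defines an automorphism. Fix a point of $\Delta^k$ and reduce
\eqref{eq:ode} modulo $\m_0^2$. Since $L$ is minimal, the term $Q\lambda^a$
disappears, and $\partial(Qy^a)/\partial y^i\in\m_0$. So in each degree the
linear part $J_t$ of $\Phi_t$ satisfies an equation $\frac d{dt}J_t=c_tJ_t$
with $J_0=\mathrm{Id}$. Hence $J_t$ is invertible, which proves the claim.

By Lemma \ref{lem:ode}, the velocities now identify $C_k$ with the Fr\'echet
space of all tuples $(\lambda^i)$ of functions on
$\cL\times T[1]\Delta^k\times\R$ of degrees $|y^i|-1$. This identification is
natural in $\Delta^k$. By Lemma \ref{lem:Pi}(2), $C(U)$ is contractible for
every parameter space $U$.

\emph{Step 2: $C_k(U)$ acts transitively on $(\IL)_k(U)$.} Take
$a\in(\IL)_k(U)$ and a vertex $v$ of $\Delta^k$. Let $\tilde a$ be the
pull-back of $a$ by $(x,t)\mapsto(1-t)v+tx$. Then $\tilde a_0=0$ and
$\tilde a_1=a$. Let $\Phi\in C_k(U)$ have the same velocities as $\tilde a$,
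regarded as functions independent of the $y^i$. Uniqueness in Lemma
\ref{lem:ode} gives $\Phi(0)=\tilde a$, so $\Phi_1(0)=a$.

\emph{Step 3: the smooth structure.} For $\Phi\in C_k$, the velocities of
$\Phi(0)$ are $\lambda^i|_{y=0}$. Therefore
$\Phi\mapsto(\lambda-\lambda|_{y=0},\Phi(0))$ identifies $H(L)_k$ with the
product of a Fr\'echet space and the sheaf
$$
\Theta_k=\{a:T[1](\R^k\times\R)\to\cL\mid a|_{t=0}=a|_{t=1}=0\},
$$
where we have identified $\Delta^k$ with $\R^k$. We have
$\Theta_0=C^\infty(\R,L_0)$. For $k>0$, apply Lemma \ref{lem:ode} in the
direction of the last coordinate $s$ of $\R^k$. By uniqueness, $a$ lies in
$\Theta_k$ if and only if $a|_{s=0}\in\Theta_{k-1}$ and the velocities in the
direction $s$ pull back to zero at $t=0$ and at $t=1$. The second condition
defines a closed linear subspace. By induction $\Theta_k$ is represented by a
Fr\'echet space, and so is $H(L)_k$.

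Dropping the condition $\Phi_1(0)=0$ in \eqref{eq:H} gives the semidirect
product $C\rtimes K$, in which $K$ sits as the paths independent of $t$. The
group $H(L,\rho)$ is the stabilizer of $0$ in $C\rtimes K$. By Step 2 it maps
onto $K$, with kernel $H(L)$. So $H(L,\rho)_k$ is a disjoint union of copies of
$H(L)_k$ indexed by $K_k$, and it is a Fr\'echet Lie group.

\emph{Step 4: the nerve.} Consider the maps
$$
\Wb H(L,\rho)\longrightarrow\IL\hq(C\rtimes K)\longleftarrow\IL\hq K .
$$
On stalks, the first is a weak equivalence because
$\IL=(C\rtimes K)/H(L,\rho)$ by Step 2. The second is a weak equivalence
because $K\to C\rtimes K$ is one by Step 1.
\end{proof}

\subsection{Flat connections with values in a Lie $\infty$-group}

Let $X$ be a Lie $\infty$-group. An inclusion of finite simplicial sets is an
\emph{expansion} if it is obtained by filling finitely many horns. A simplicial
set $S$ is \emph{collapsible} if the inclusion of some vertex is an expansion.
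Simplices and horns are collapsible, and the product of an expansion with a
finite simplicial set is an expansion \cite{BG}. By the Kan condition,
$\Hom(S,X)$ is a manifold for collapsible $S$, and restriction along an
expansion between collapsible simplicial sets is a surjective submersion. It
follows that for collapsible $S$,
$$
(X^S)_r=\Hom(S\times\Delta[r],X)
$$
defines a Kan simplicial manifold. As in \cite{pridham}, we consider the
simplicial NQ-manifold
$$
Y_k=\Lie(X^{\Delta[k]}).
$$
Its body is $X$, so $Y(U)=X(U)$ for a parameter space $U$. If $X$ is the nerve
of a Lie group $G$, then $\Hom(T[1]N,Y)$ is the nerve of the groupoid of flat
connections on $N\times G$ and gauge transformations. For a face $\sigma$ of
$\Delta[k]$ we write $Y_\sigma=\Lie(X^\sigma)$.

\begin{lem}\label{lem:Y}
\begin{itemize}
\item[\rm(1)] The face maps of $Y$ are acyclic submersions, and $Y(\tau)$ is a
Kan complex for every germ $\tau$.
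\item[\rm(2)] Let $x\in X_k$. For each face $\sigma\subset\Delta[k]$ there are
functions $y^{\sigma,i}$ on $Y_\sigma$, defined near $x|_\sigma$, with the
following property. For every $\sigma$, the pull-backs of the $y^{\sigma',i}$
with $\sigma'\subset\sigma$ form a system of coordinates of positive degree on
$Y_\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Since the horn maps of $X$ are submersions, $TX\to X$ is a Kan fibration of
simplicial sets. For $x:S\to X$, let $\Sect(S,x)$ be the simplicial vector
space of lifts of $x$ to $TX$. For $S'\subset S$, the restriction
$\Sect(S,x)\to\Sect(S',x)$ is a Kan fibration. It is therefore surjective on
normalized complexes in positive degrees. If $S'\subset S$ is a weak
equivalence, the restriction is a surjective quasi-isomorphism. For collapsible
$S$ we have $\Sect(S,x)=T_x(X^S)$. By Theorem \ref{thm:diff}, every inclusion
$S'\subset S$ of collapsible simplicial sets induces an acyclic submersion
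$\Lie(X^S)\to\Lie(X^{S'})$. This applies to the face maps.

Suppose that $S=S'\cup_\Lambda\Delta[k]$, where $S'$ is collapsible and
$\Lambda$ is a horn. Then the morphism
$$
\Lie(X^S)\longrightarrow\Lie(X^{S'})\times_{\Lie(X^\Lambda)}Y_k
$$
is a diffeomorphism on bodies and bijective on tangent complexes, so it is an
isomorphism. By induction on the number of simplices,
$\Lie(X^S)(\tau)=\Hom(S,Y(\tau))$ for every collapsible subcomplex $S$ of a
simplex, and in particular for horns. The acyclic submersion
$Y_k\to\Lie(X^{\Lambda[k,j]})$ is surjective on bodies. By Lemma
\ref{lem:normal}, germs of morphisms lift along it. This proves (1).

We prove (2) by induction on $\sigma$. Suppose that the functions have been
chosen for the proper faces of $\sigma$, and let $x'$ be near $x|_\sigma$. We
have $\Sect(\partial\sigma,x')=\lim_{\sigma'\subsetneq\sigma}\Sect(\sigma',x')$.
So in each positive degree the chosen functions give a basis of the dual of the
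normalized complex of $\Sect(\partial\sigma,x')$. By the surjectivity noted
above, their pull-backs to $Y_\sigma$ are linearly independent in
$\m_{x'}/\m_{x'}^2$. On a contractible neighbourhood of $x|_\sigma$ we can
complete them to a system of coordinates in all positive degrees at once.
\end{proof}

The next statement is a nonabelian Poincar\'e lemma. For a germ $\tau=(T,p)$,
let $\tau_m$ be the germ $(T\times T[1]\R^m,(p,0))$.

\begin{pro}\label{pro:poincare}
The projection $\tau_m\to\tau$ induces a weak equivalence
$Y(\tau)\to Y(\tau_m)$.
\end{pro}

\begin{proof}
By induction we may take $m=1$. It is enough to show that the restriction
$Y(\tau_1)\to Y(\tau)$ to $t=0$ is a trivial fibration. Let $g_0\in Y_k(\tau)$.
For the proper faces $\sigma$ of $\Delta[k]$, let $f_\sigma\in Y_\sigma(\tau_1)$
be compatible morphisms whose initial values are the faces of $g_0$. Choose
coordinates as in Lemma \ref{lem:Y}(2) at $x=g_0(p)$.

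By Lemma \ref{lem:ode} there is $g\in Y_k(\tau_1)$ with initial value $g_0$ and
with the following velocities. The velocity in the coordinate $y^{\sigma,i}$ is
that of $f_\sigma$ if $\sigma$ is a proper face, and is zero if
$\sigma=\Delta[k]$. For a proper face $\sigma$, the morphisms $g|_\sigma$ and
$f_\sigma$ have the same initial value and the same velocities in a system of
coordinates of $Y_\sigma$. Hence they are equal.
\end{proof}

For an NQ-manifold $\cW$ and a germ $\tau=(T,p)$, define a presheaf on
manifolds and a simplicial set by
$$
\cW_\tau(N)=\varinjlim_{T'\ni p}\Hom(T'\times T[1]N,\cW),\qquad
\cW[\tau]=\Pi\,\cW_\tau ,
$$
where $T'$ runs over the neighbourhoods of $p$. In the same way we define the
simplicial presheaf $Y_\tau$ and the simplicial set $Y[\tau]=\Pi Y_\tau$.

\begin{lem}\label{lem:lifts}
Let $q:\cW\to\cW'$ be an acyclic submersion and $x\in\cW'(\tau)$. Let
$\cP\subset\cW_\tau$ be the presheaf of lifts of $x$, and let $F$ be the fibre
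of the map of bodies over $x(p)$. Then restriction to $\{p\}\times N$ induces a
weak equivalence $\Pi\cP\to\Pi F$.
\end{lem}

\begin{proof}
Cover $F$ by open sets $O\subset\R^a$ as in Lemma \ref{lem:normal}. Apply Lemma
\ref{lem:Pi}(1) to the \v Cech nerves of this cover and of its preimage in
$\cP$. This reduces the statement to the same one for the preimage
$\cP|_{O_1}$ of an open subset $O_1$ of one set $O$.

Let $\cP'$ be the subpresheaf of $(T[1]\R^a\times T[1]E)_\tau$ of morphisms
which send $\{p\}\times N$ into $O_1$. Both $\cP|_{O_1}$ and $\cP'$ contain the
presheaf of those morphisms which moreover take values in
$T[1]O\times T[1]E$, and these three presheaves have the same stalks. So we may
replace $\cP|_{O_1}$ by $\cP'$. A section of $\cP'$ is a tuple of functions.
Subtracting from those of degree $0$ their restrictions to $\{p\}\times N$, we
get $\cP'\cong O_1\times\cV$, where $\cV$ is a presheaf of modules over the
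smooth functions. Now apply Lemma \ref{lem:Pi}(2).
\end{proof}

\begin{pro}\label{pro:cartesian}
For every germ $\tau$, the map $Y(\tau)\to Y[\tau]$ is a weak equivalence, and
the homotopy fibres of $Y_0[\tau]\to Y[\tau]$ have the homotopy type $\|\cG\|$.
For every morphism of germs $\tau'\to\tau$, the square
$$
\xymatrix{Y_0[\tau]\ar[r]\ar[d]&Y_0[\tau']\ar[d]\\ Y[\tau]\ar[r]&Y[\tau']}
$$
is homotopy cartesian.
\end{pro}

\begin{proof}
The stalks of $Y_\tau$ are the Kan complexes $Y(\tau_m)$. By Proposition
\ref{pro:poincare}, the map from the constant presheaf $Y(\tau)$ to $Y_\tau$ is
a local weak equivalence. Lemma \ref{lem:Pi}(1) gives the first claim. In
particular, every component of $Y[\tau]$ contains a vertex $x\in Y_0(\tau)$.

Factor the inclusion of the vertices as
$$
Y_0\longrightarrow\Dec Y\stackrel{d_0}{\longrightarrow}Y,\qquad
(\Dec Y)_k=Y_{k+1}.
$$
The first map is a simplicial homotopy equivalence. The second gives a Kan
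fibration on the stalks of $Y_\tau$, because these are Kan complexes. By Lemma
\ref{lem:Pi}(3), the homotopy fibre over $x$ is $\Pi\cP$, where $\cP_k$ is the
presheaf of lifts of the degenerate $k$-simplex on $x$ along
$d_0:Y_{k+1}\to Y_k$. This map is an acyclic submersion, and the relevant fibre
of the map of bodies is the manifold $\cG_k$ of \eqref{eq:G}. By Lemma
\ref{lem:lifts}, applied for each $k$, restriction to $p$ is a weak equivalence
$\Pi\cP\to\Pi\cG$. It commutes with the pull-back along $\tau'\to\tau$. So the
square induces weak equivalences on all vertical homotopy fibres.
\end{proof}

\subsection{Lie $\infty$-groups as quotients}

\begin{thm}\label{thm:structure}
Let $X$ be a Lie $\infty$-group, and let $L$ be the minimal model of its
tangent $L_\infty$-algebra. There are a discrete simplicial group $K$ and a
morphism $\rho:K\to\Aut(L)$ such that $X$ is Morita equivalent to $\IL\hq K$.
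Each $K_k$ is a free group, and $K$ has the homotopy type $\|\cG\|$.
\end{thm}

\begin{proof}
Write $Y_0=\Lie(X)=\cL\times T[1]E$, and let $\theta:\cL\to Y_0$ be the
inclusion. By Lemma \ref{lem:Pi}(2), $\theta:\cL[\tau]\to Y_0[\tau]$ is a weak
equivalence for every $\tau$. So Proposition \ref{pro:cartesian} holds with
$\cL$ in place of $Y_0$. We use it for two kinds of germs.

First, $\cL$ is itself a germ. For this germ, $\cL[\tau]$ and $Y[\tau]$ are the
simplicial sets
$$
\End(L)_k=\Hom(\cL\times T[1]\Delta^k,\cL),\qquad
M_k=\Hom(\cL\times T[1]\Delta^k,Y_k).
$$
Composition over $T[1]\Delta^k$ makes $\End(L)$ a simplicial monoid, with group
of units $\Aut(L)$, which acts on $M$ from the right. Second, for a germ
$(U,u)$ of a parameter space, $\cL[\tau]$ and $Y[\tau]$ are the stalks of $\IL$
and of the simplicial presheaf
$$
X'_k(U)=\Hom(U\times T[1]\Delta^k,Y_k).
$$
By Proposition \ref{pro:cartesian}, $X\to X'$ is a local weak equivalence. In
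particular the stalks of $X'$ are connected.

\emph{Step 1: a subgroup of $\Aut(L)$.} Let $M_\theta$ be the component of the
vertex $\theta$ in $M$, and put
$$
\Gamma=\{\Phi\in\End(L)\mid\theta\Phi\in M_\theta\}.
$$
This is a union of components of $\End(L)$. For any $\mu\in M_\theta$ and
$\Phi\in\End(L)$, the simplices $\mu\Phi$ and $\theta\Phi$ lie in the same
component. Hence $\Gamma$ is a submonoid which preserves $M_\theta$, and it
contains the inverse of each of its elements that is invertible in $\End(L)$.

Let $\Phi\in\Gamma_k$, and let $\phi:\cL\to\cL$ be its value at any point of
$\Delta^k$. A line in $\Delta^k$ gives an edge from $\phi$ to a vertex of
$\Phi$, so $\phi\in\Gamma_0$. Since $M$ is weakly equivalent to the Kan complex
$Y(\cL)$, there is $h:\cL\to Y_1$ with $d_1h=\theta$ and $d_0h=\theta\phi$. The
morphisms $d_0$, $d_1$ and $\theta$ induce quasi-isomorphisms of tangent
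complexes. So $h$ does, and then $\phi$ does. As $L$ is minimal, $\phi$ is an
isomorphism. This holds at every point of $\Delta^k$, so $\Phi$ is invertible.
Thus $\Gamma$ is a simplicial subgroup of $\Aut(L)$.

\emph{Step 2: $X'$ as a Borel construction.} Apply Proposition
\ref{pro:cartesian} to the zero morphism $(U,u)\to\cL$ and restrict to
$M_\theta$. We find that the right hand square below is homotopy cartesian on
stalks:
$$
\xymatrix{\Br(\Gamma,\Gamma,\Gamma)\ar[r]\ar[d]&\Br(\Gamma,\Gamma,\IL)\ar[d]\\
\Br(M_\theta,\Gamma,\Gamma)\ar[r]&\Br(M_\theta,\Gamma,\IL)}
\qquad\qquad
\xymatrix{\Gamma\ar[r]^{\Phi\mapsto\Phi(0)}\ar[d]_{\theta}&\IL\ar[d]^{\theta}\\
M_\theta\ar[r]_{\mu\mapsto\mu(0)}&X'.}
$$
On the left, $\Br$ is the diagonal of the two-sided bar construction, and the
arrows are induced by the orbit maps of $0$ and of $\theta$. The four corners
are bundles over $\Br(*,\Gamma,*)$, with fibres $\Gamma\times\Gamma$,
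$\Gamma\times\IL$, $M_\theta\times\Gamma$ and $M_\theta\times\IL$. These fibres
form a homotopy cartesian square. So the left hand square is homotopy
cartesian too.

Put $X''=\Br(M_\theta,\Gamma,\IL)$. The evaluation
$M_\theta\times\IL\to X'$, $(\mu,a)\mapsto\mu(a)$, satisfies
$(\mu\Phi)(a)=\mu(\Phi(a))$, so it defines a map $X''\to X'$. Together with the
actions, it gives a map from the left hand square to the right hand square.
This map is a weak equivalence at the other three corners. Hence, on stalks,
$$
M_\theta\times^h_{X''}\IL\longrightarrow M_\theta\times^h_{X'}\IL
$$
is a weak equivalence over $M_\theta\times\IL$. Taking homotopy fibres over
$(\theta,0)$, we see that $X''\to X'$ induces a weak equivalence of loop
spaces. The stalks of $X''$ and $X'$ are connected. Therefore $X''\to X'$ is a
local weak equivalence.

\emph{Step 3: the group $K$.} The simplicial set $B=\Br(M_\theta,\Gamma,*)$ is
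connected. It is the base of the principal $\Gamma$-bundle
$\Br(M_\theta,\Gamma,\Gamma)$, and $X''$ is the associated bundle with fibre
$\IL$. So $X''$ is the pull-back of $\IL\hq\Gamma$ along a classifying map
$B\to\Wb\Gamma$. Factor this map through a weak equivalence $B\to B'$ with $B'$
a Kan complex. Let $B''\subset B'$ be a minimal subcomplex; it has one vertex.
Let $K$ be the Kan loop group of $B''$, which is free in each degree. By
adjunction, $B''\to\Wb\Gamma$ is the composite of the weak equivalence
$B''\to\Wb K$ and of $\Wb\rho$, for a morphism $\rho:K\to\Gamma$. Pulling back
$\IL\hq\Gamma$ to
$$
B\longrightarrow B'\longleftarrow B''\longrightarrow\Wb K
$$
gives a zig-zag of weak equivalences from $X''$ to $\IL\hq K$. Finally,
$K\simeq\Omega B$ is the homotopy fibre of $\Gamma\to M_\theta$, which is
$\|\cG\|$ by Proposition \ref{pro:cartesian}.
\end{proof}

\begin{rmk}
If $X$ is the nerve of a Lie group $G$, then $K$ is equivalent to the group
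$C^\infty(\Delta^\bullet,G)$, made discrete, and it acts on flat connections by
gauge transformations. These do not fix the zero connection. This is the reason
for allowing automorphisms which move the origin.
\end{rmk}

\subsection{Truncation}

By Theorems \ref{thm:strict} and \ref{thm:structure}, every Lie $\infty$-group
is Morita equivalent to the nerve of a simplicial Fr\'echet Lie group. It
remains to control the Moore complex. We begin with the homotopy sheaves
$\pi_m(X)$.

\begin{lem}\label{lem:kernel}
Let $X$ be a Lie $\infty$-group, $Z$ a Fr\'echet Lie group, and $m\ge1$. The
kernel of any epimorphism of sheaves of groups $Z\to\pi_m(X)$ is a Fr\'echet
Lie group. If $X$ is a Lie $n$-group with $n<\infty$, then $\pi_n(X)$ is a
finite dimensional Lie group and $\pi_m(X)=0$ for $m>n$.
\end{lem}

\begin{proof}
Put
\begin{align*}
S_m&=\{x\in X_m\mid d_ix=*\text{ for all }i\},\\
R&=\{y\in X_{m+1}\mid d_0y,\,d_1y\in S_m,\ d_iy=*\text{ for }i\ge2\}.
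\end{align*}
Regard $y\in R$ as an edge with source $s(y)=d_1y$ and target $t(y)=d_0y$. The
stalks of $X$ are Kan complexes. So $\pi_m(X)$ is the quotient of $S_m$ in
which two maps are identified if and only if they are locally joined by a map
into $R$.

We show by induction that $S_m$ is a submanifold of $X_m$, starting with
$S_1=X_1$. If $S_m$ is a submanifold, then $s$ and $t$ are pull-backs of horn
maps of $X$. So $R$ is a submanifold, and $s,t$ are surjective submersions.
Call $w\in X_{m+2}$ a triangle if $d_0w,d_1w,d_2w\in R$ and its other faces are
$*$. The three maps which send a triangle to a pair of its edges are again
pull-backs of horn maps, hence surjective submersions.

Let $y,y'\in R$ have the same target. There is a triangle whose edges $02$ and
$12$ are $y$ and $y'$. Keep its edge $01$ fixed, let the edge $12$ vary in the
$s$-fibre of $y'$, and use a local section of the horn map through this
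triangle. We obtain:
\begin{itemize}
\item[$(\ast)$] there is a smooth germ from the $s$-fibre at $y'$ to the
$s$-fibre at $y$ which sends $y'$ to $y$ and commutes with $t$.
\end{itemize}
The same argument applies with $s$ and $t$ exchanged. It shows that the corank
at $y$ of $s$ restricted to the $t$-fibre depends only on $s(y)$. This number
is the corank of $(s,t):R\to S_m\times S_m$, and it is also the corank of $t$
restricted to the $s$-fibre. Hence $t:s^{-1}(*)\to S_m$ has constant corank. Its
fibre over $*$ is $S_{m+1}$, which completes the induction.

By the constant rank theorem, $t$ maps small open subsets of $s^{-1}(*)$
submersively onto submanifolds of $S_m$. By $(\ast)$, two of these submanifolds
have the same germ at each common point. They therefore form an injectively
immersed submanifold $\cO\subset S_m$, which represents the fibre of
$S_m\to\pi_m(X)$ over the unit. For every $y\in R$ with $t(y)\in\cO$, statement
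$(\ast)$ also gives $T_{t(y)}\cO=Tt(\ker T_ys)$.

Now let $z$ be a point of the kernel of $Z\to\pi_m(X)$. Lift this morphism to a
smooth map $f:U\to S_m$ on a neighbourhood $U$ of $z$, and put $x=f(z)$. Over
$U$ the kernel is $U\times_{S_m}\cO$. Since $Z\to\pi_m(X)$ is an epimorphism,
$S_m\to\pi_m(X)$ lifts near $x$ to a map $g$ into $Z$. After translating by a
point of the kernel we may assume that $g(x)=z$. Then $fg$ is locally joined to
the identity, so near $x$ there is a map $r$ into $R$ with $sr=\mathrm{Id}$ and
$tr=fg$. At $y=r(x)$ we have $T_yR=\ker T_ys\oplus\operatorname{im}T_xr$.
Applying the surjection $T_yt$, we get
$$
T_xS_m=T_x\cO+\operatorname{im}T_zf .
$$
So $f$ is transverse to $\cO$ at $z$. Since $S_m$ is finite dimensional,
$U\times_{S_m}\cO$ is a Fr\'echet manifold near $z$. The kernel is Hausdorff
because it injects continuously into $Z$.

If $X$ is a Lie $n$-group, uniqueness of horn fillers gives $\pi_n(X)=S_n$, and
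$S_m=\{*\}$ for $m>n$.
\end{proof}

A smooth retract of a Fr\'echet manifold cannot be treated by the inverse
function theorem. In the next proof we get around this by multiplying with
contractible simplicial vector spaces.

\begin{thm}\label{thm:main}
Let $1\le n\le\infty$. For every Lie $n$-group $X$ there is a strict Lie
$n$-group $H$ such that $\Wb H$ is Morita equivalent to $X$.
\end{thm}

\begin{proof}
A Lie 1-group is the nerve of a Lie group, so let $n\ge2$. Start with
$H=H(L,\rho)$, where $(L,\rho)$ is given by Theorem \ref{thm:structure}. By
Theorem \ref{thm:strict}, $\Wb H$ is Morita equivalent to $X$. In particular
$\pi_j(H)\cong\pi_{j+1}(X)$ as sheaves of groups.

We first modify $H$ so that all the sheaves $N_j$, $Z_j$, $B_j$ become
Fr\'echet Lie groups. For $j=0$ we have $N_0=Z_0=H_0$, and $B_0$ is a Fr\'echet
Lie group by Lemma \ref{lem:kernel}. Suppose that this has been achieved in
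degrees less than $j$. By \eqref{eq:moore}, $H_j\cong N_j\times D$ for a
Fr\'echet manifold $D$. The epimorphism $N_j\to B_{j-1}$ has kernel $Z_j$, and
it has a local section near the unit. Hence the preimage in $H_j$ of a small
chart of $B_{j-1}\times D$ is isomorphic, as a sheaf, to $Z_j\times O$. Here
$O$ is a nonempty open subset of a Fr\'echet space $F$. Thus $Z_j\times O$ is a
Fr\'echet manifold. The translates of $O$ cover $F$, so $Z_j\times F$ is a
Fr\'echet Lie group.

Let $V$ be the simplicial Fr\'echet space whose normalized complex is
$\mathrm{Id}:F\to F$ in degrees $j+1$ and $j$. Replace $H$ by $H\times V$. This
changes neither the Morita class of $\Wb H$ nor the groups $N_i,Z_i,B_i$ with
$i<j$, and it replaces $Z_j$ by $Z_j\times F$. Now $Z_j$ is a Fr\'echet Lie
group. So is $N_j$, which is an extension of $B_{j-1}$ by $Z_j$. So is $B_j$,
the kernel of $Z_j\to\pi_{j+1}(X)$, by Lemma \ref{lem:kernel}. This completes
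the induction. Each $H_k$ is changed only finitely many times, so the theorem
is proved for $n=\infty$.

Let $n<\infty$. Define $J_k\subset H_k$ to consist of the elements $h$ such
that $\alpha^*h\in B_{n-1}$ for all $\alpha:[n-1]\to[k]$. This is a normal
simplicial subgroup. Its Moore complex is trivial in degrees below $n-1$, is
$B_{n-1}$ in degree $n-1$, and is $N_k$ in degrees $k\ge n$. Since $\pi_k(H)=0$
for $k\ge n$, the stalks of $J$ are contractible. Hence $\Wb H\to\Wb(H/J)$ is a
local weak equivalence. The Moore complex of $H/J$ is
$$
N_{n-1}/B_{n-1}\longrightarrow N_{n-2}\longrightarrow\cdots\longrightarrow N_0 .
$$
Its first term is an extension of $B_{n-2}$ by $\pi_{n-1}(H)\cong\pi_n(X)$. So
it is a Fr\'echet Lie group by Lemma \ref{lem:kernel}. By \eqref{eq:moore},
every $(H/J)_k$ is a Fr\'echet Lie group, and $H/J$ is the required strict Lie
$n$-group.
\end{proof}

\section{Crossed modules and the integration of Lie $n$-algebras}

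Lie 2-groups in the simplicial sense correspond to group objects in
differentiable stacks \cite{zhu}. The latter are also called stacky Lie groups
or smooth 2-groups. For $n=2$, Theorem \ref{thm:main} reads as follows.

\begin{cor}\label{cor:two}
Every Lie 2-group is equivalent, as a group stack, to the 2-group of a crossed
module $N_1\to N_0$ of Fr\'echet Lie groups.
\end{cor}

\begin{ex}
The group $N_0$ is not affected by the modifications in the proof of Theorem
\ref{thm:main}, so it can be read off from \eqref{eq:H}. A minimal Lie
2-algebra $L$ consists of a Lie algebra $\g$, a $\g$-module $V$ and a
3-cocycle. The coordinates of $\cL$ have degrees $1$ and $2$, so the velocities
have degrees $0$ and $1$. The condition $\Phi_1(0)=0$ is empty for $k=0$. Thus
$$
N_0=H(L)_0\rtimes K_0,\qquad
H(L)_0\cong C^\infty\big(\R,\g\oplus\Hom(\g,V)\big)\ \text{ as a manifold},
$$
where $K_0$ is a discrete free group. For the string Lie 2-algebra one obtains
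a group structure on the paths in $\g\oplus\g^*$.
\end{ex}

\begin{rmk}
As is well known, finite dimensional crossed modules do not suffice in
Corollary \ref{cor:two}. Let $\mathfrak n_1\to\mathfrak n_0$ be a finite
dimensional crossed module of Lie algebras with semisimple cokernel $\g$. By
Levi's theorem $\mathfrak n_0\to\g$ splits, so the class of the crossed module
in $H^3(\g,V)$, where $V$ is the kernel, vanishes. The class of the string Lie
2-algebra does not vanish.
\end{rmk}

Let $G$ be a Lie group and $A$ an abelian Lie group. Schommer-Pries \cite{SP}
proved that the central extensions of $G$ by $[*/A]$, among finite dimensional
smooth 2-groups, are classified by the Segal--Mitchison cohomology group
$H^3_{SM}(G,A)$. For $G$ compact, $H^3_{SM}(G,U(1))\cong H^4(BG,\mathbb Z)$. We
obtain a version for Lie groups of the classical realization of third
cohomology classes by crossed modules.

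\begin{cor}
Every class in $H^3_{SM}(G,A)$ is represented by a crossed module of Fr\'echet
Lie groups
$$
1\longrightarrow A\longrightarrow N_1\longrightarrow N_0\longrightarrow G
\longrightarrow1 ,
$$
in which $N_0\to G$ and $N_1\to\ker(N_0\to G)$ have smooth local sections. This
applies to every class in $H^4(BG,\mathbb Z)$, for every compact Lie group $G$.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:two} to the extension defined by the class. Its
homotopy sheaves are $G$ and $A$, so the displayed sequence is an exact
sequence of sheaves. The kernel of $N_0\to G$ is a Fr\'echet Lie group by Lemma
\ref{lem:kernel}. The local sections exist by Section \ref{sec:morita}.
\end{proof}

We finally return to the integration problem of \cite{SZ}. For a Lie
$n$-algebra $L$, let $G$ be the simply connected Lie group of $H_0(L)$.
Henriques \cite{henriques} defined a period map
$\partial_n:\pi_{n+1}(G)\to H_{n-1}(L)$. He proved that the $n$-truncation of
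his integration of $L$ is a simplicial Banach manifold if and only if
$\partial_n$ has discrete image. In that case Rogers and Wolfson \cite{RW} show
that the truncation is weakly equivalent to a finite dimensional Lie $n$-group.

\begin{cor}
For every minimal $L_\infty$-algebra $L$, the nerve of the simplicial Fr\'echet
Lie group $H(L)$ is Morita equivalent to $\IL$. If $L$ is a Lie $n$-algebra and
$\partial_n$ has discrete image, then the Lie $n$-group which integrates $L$ in
\cite{RW} is Morita equivalent to a strict Lie $n$-group. In particular, every
Lie 2-algebra with discrete periods integrates to a crossed module of Fr\'echet
Lie groups.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:strict} with $K=1$. The others follow
from Theorem \ref{thm:main}.
\end{proof}

Theorem \ref{thm:structure} also gives a condition under which two integrations
agree.

\begin{cor}\label{cor:unique}
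Two $n$-connected Lie $n$-groups with quasi-isomorphic tangent
$L_\infty$-algebras are Morita equivalent.
\end{cor}

\begin{proof}
The two Lie $n$-groups have the same minimal model $L$. Let $X$ be either of
them. Theorem \ref{thm:structure} gives a fibre sequence of stacks
$\IL\to X\to\Wb K$ in which $K$ is $n$-connected. So $\IL\to X$ is bijective on
$\pi_i$ for $i\le n$, while $\pi_i(X)=0$ for $i>n$. Hence $X$ is the $n$-th
Postnikov truncation of $\IL$.
\end{proof}

\end{document}
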